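# A short proof of Comech's theorem on Fourier integral operators with one-sided folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comech proved that a Fourier integral operator loses at most $k/(4k+2)$ derivatives if one projection of its canonical relation is a Whitney fold and the other has type at most $k$, and that this is optimal. We give a short, complete proof. The main step is a checkerboard colouring based on Rolle's theorem. With it, a single Schur test estimates every dyadic piece of the operator, including the piece that contains the critical variety.

## 1. Introduction

Let $\pi$ be a smooth map between manifolds of equal dimension whose differential has corank at most one. Near a critical point $p$, take a nonvanishing vector field $V$ that spans $\ker d\pi$ at the critical points. The *type* of $\pi$ at $p$ is the least $j$ with $V^j(\det d\pi)(p)\neq0$. Regular points have type 0, and type 1 means a Whitney fold.

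For an integer $k\ge1$, consider the following condition on the projections $\pi_L,\pi_R$ of a canonical relation.

> $(H_k)$ One projection has type at most $1$ everywhere, and the other has type at most $k$ everywhere.

In this setting the type does not depend on the choice of $V$ or of coordinates [7, §2.1]. Put
$$\sigma_k=\frac{k}{4k+2}=\Big(4+\frac2k\Big)^{-1}.$$

Let $S$ be smooth and real on an open set $\Omega\subset\mathbb R^n\times\mathbb R^n$. For $a\in C_c^\infty(\Omega)$ and $\lambda\ge1$, define
$$T_\lambda[a]f(x)=\int e^{i\lambda S(x,y)}a(x,y)f(y)\,dy .$$
The associated projections are $\pi_L(x,y)=(x,S_x)$ and $\pi_R(x,y)=(y,S_y)$. Unmarked norms are $L^2$ norms or $L^2$ operator norms.

**Theorem 1.** *Under $(H_k)$,*
$$\|T_\lambda[a]\|\le C\lambda^{-n/2+\sigma_k},$$
*uniformly for $a$ in bounded subsets of $C_c^\infty(\Omega)$. If $a\ne0$ at a point where a projection has type exactly $k$, then also $\|T_\lambda[a]\|\ge c\lambda^{-n/2+\sigma_k}$ for some $c>0$ and all large $\lambda$.*

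**Theorem 2.** *Let $X,Y$ be $n$-dimensional manifolds, and let $\mathcal C\subset(T^*X\setminus0)\times(T^*Y\setminus0)$ be a homogeneous canonical relation satisfying $(H_k)$. For all real $s$, every $\mathcal F\in I^m(X,Y;\mathcal C)$ is continuous*
$$H^s_{\rm comp}(Y)\longrightarrow H^{s-m-\sigma_k}_{\rm loc}(X).$$
*If type exactly $k$ occurs on $\mathcal C$, then $\sigma_k$ cannot be decreased. Such relations exist for all $k\ge1$ and $n\ge2$.*

### Previous work

Hörmander [8] proved the bound $O(\lambda^{-n/2})$ when $\det S_{xy}\ne0$. The case $k=1$ is due to Melrose and Taylor [10] and to Pan and Sogge [11]. Phong and Stein [12] introduced the dyadic decomposition in the size of $\det S_{xy}$, and Cuccagna [5] developed it in higher dimensions. Greenleaf and Seeger [6] proved that a fold on one side alone gives a loss of at most $1/4$. The sharp exponent $\sigma_k$ is due to Comech [3].

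I know of no simpler proof than Comech's for general $n$ and $k$. Related work on finite type conditions uses or refers to the same machinery [1, 4, 13].

On the region $|\det S_{xy}|\approx\mu$, Comech localizes $y$ to cubes of size $\mu$, using the Cotlar–Stein lemma and an argument quoted from [5]. He then proves two separate estimates.

1. Away from the critical variety, he introduces a smooth partition according to the signs of the derivatives $V^j\det S_{xy}$. He proves quantitative injectivity on each part by a cone dichotomy and an induction on these derivatives.
2. Near the critical variety, he adds a decomposition of $x$ at scale $\mu^{1/k}$ and uses the nondegenerate estimate in dimension $n-1$. The pieces are summed by a second Cotlar–Stein argument, which needs a second cone dichotomy and a second inductive lemma.

### What is new

The contribution here is the proof of the upper bound. We keep the dyadic decomposition, the cubes in $y$, Comech's adapted coordinates and Hörmander's $TT^*$ argument. We replace both 1 and 2 by the elementary Lemma 3, which rests on two observations.

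- In a $TT^*$ argument, the $x$-space may be split into boundedly many arbitrary measurable sets. A checkerboard then reduces the geometry of a type $k$ map to Rolle's theorem in one variable.
- Injectivity is needed only up to the error allowed by the uncertainty principle. In this weaker form, inequality (6) below, it also holds across the critical variety.

The critical piece therefore needs no separate analysis. The sign partition, the cone dichotomies, the inductive lemmas and the Cotlar–Stein lemma all disappear.

Sections 2 and 3 prove the upper bound. Sections 4 and 5 prove sharpness and Theorem 2 by standard methods. Beyond elementary analysis, we quote only Hörmander's nondegenerate estimate and the basic local description of Lagrangian distributions.

## 2. The colouring lemma

**Lemma 3.** *Let $U\subset\mathbb R^{n-1}$ be a cube, $J$ a bounded interval, and $G$ a smooth real function on the closure of $U\times J$. Put*
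$$F(u,t)=(u,G(u,t)),\qquad h=\partial_tG,$$
*and suppose that $|\partial_t^kh|\ge\kappa>0$. For each $0<\mu\le1$ there is a Borel colouring of $U\times J$, with at most $2^{n-1}(2k+1)$ colours, such that any two points $x,w$ of the same colour satisfy at least one of the following:*

*(a) $\ \mu|x-w|\lesssim|F(x)-F(w)|$;*

*(b) $\ |h(x)|\le\mu/4$ and $|x-w|\lesssim\mu^{1/k}$.*

*The constants depend only on $n,k,\kappa$ and upper bounds for $\|G\|_{C^2}$ and $\operatorname{diam}(U\times J)$.*

*Proof.* Cut $U$ into cells $P$ by a cubic lattice of mesh $c\mu$. Take $c$ so small that $h(\cdot,t)$ varies by at most $\mu/16$ on each cell, for every $t$. (If $n=1$, there is one cell, a point.)

For each $P$, choose $u_P\in P$ and put $g_P(t)=h(u_P,t)$. By Rolle's theorem, $g_P$ takes each of the values $\pm\mu/8$ at most $k$ times. These points cut $J$ into at most $2k+1$ intervals $I_{P,1},I_{P,2},\dots$, with each cut point assigned to an adjacent interval. On each interval, either $|g_P|\ge\mu/8$ throughout or $|g_P|\le\mu/8$ throughout. Give the box $P\times I_{P,j}$ the colour
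$$(\text{lattice index of }P\bmod 2,\ \ j).$$

Let $x=(u,t)$ and $w=(v,\tau)$ have the same colour. If $u$ and $v$ lie in different cells, then $|F(x)-F(w)|\ge|u-v|\ge c\mu$, and (a) holds because $|x-w|\lesssim1$. Otherwise $x$ and $w$ lie in the same box $P\times I$.

Suppose $|g_P|\ge\mu/8$ on $I$. Then $|h|\ge\mu/16$ on the box, and the mean value theorem gives
$$\frac{\mu}{16}|t-\tau|\le|G(u,t)-G(u,\tau)|\le|G(u,t)-G(v,\tau)|+C|u-v|\lesssim|F(x)-F(w)|.$$
Since also $|u-v|\le|F(x)-F(w)|$, (a) holds.

Suppose $|g_P|\le\mu/8$ on $I$. Then $|h|\le\mu/4$ on the box. The $k$-th finite difference of $g_P$ across $I$, with step $|I|/k$, has modulus at most $2^k\mu$. It also equals $(|I|/k)^k$ times a value of $g_P^{(k)}$. Hence $|I|\lesssim\mu^{1/k}$. Since $\operatorname{diam}P\lesssim\mu\le\mu^{1/k}$, (b) holds. ∎

## 3. The upper bound in Theorem 1

We use integration by parts in its usual form. Let $b\in C_c^\infty(\mathbb R^n)$, let $\phi$ be smooth and real, and suppose that on $\operatorname{supp}b$
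$$|\partial^\alpha b|\lesssim\mu^{-|\alpha|}\ \ (|\alpha|\ge0),\qquad|\nabla\phi|\approx\rho,\qquad|\partial^\alpha\phi|\lesssim\rho\mu^{1-|\alpha|}\ \ (|\alpha|\ge2).$$
Then, for every $N$,
$$\Big|\int e^{i\lambda\phi}b\,\Big|\lesssim_N|\operatorname{supp}b|\,(\lambda\mu\rho)^{-N}.\tag{1}$$
To see this, rescale to $\mu=\rho=1$ and integrate by parts $N$ times along $\nabla\phi/|\nabla\phi|^2$.

### Coordinates and dyadic pieces

By a partition of unity, we may assume that $a$ is supported near a point $p$. If $\det S_{xy}(p)\neq0$, then $\|T_\lambda[a]\|\lesssim\lambda^{-n/2}$ by [8]. So let $p$ be critical. After transposing the operator if necessary, $\pi_L$ is the fold. Since $\sigma_k$ increases with $k$, we may assume that $\pi_R$ has type exactly $k$ at $p$.

Write $x=(x',x_n)$ and $y=(y',y_n)$, ordering the variables so that $\det S_{x'y'}(p)\ne0$. Put $u=S_{y'}(x,y)$ and $t=x_n$. Then $(u,t,y)$ are coordinates near $p$, in which
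$$S_y=(u,G(u,t,y)),\qquad h:=\partial_tG=\frac{\det S_{xy}}{\det S_{x'y'}}.$$
The field $\partial_t$ spans $\ker d\pi_R$ where $h=0$. The type condition therefore gives, near $p$,
$$|\partial_t^kh|\gtrsim1.\tag{2}$$

The map $(x,y)\mapsto(x,S_{x'})$ has rank $2n-1$, so the kernel of its differential at $p$ is the line $\ker d\pi_L$. The fold condition says that $dh\neq0$ on this line. Thus $(x,S_{x'},h)$ are also coordinates near $p$. In particular, for $(x,y)$ and $(x,z)$ near $p$,
$$|y-z|\lesssim|S_x(x,y)-S_x(x,z)|+|h(x,y)-h(x,z)|.\tag{3}$$

Fix a small neighbourhood $W$ of $p$ that is a cube in the coordinates $(u,t,y)$. We require that these coordinates be smooth and bi-Lipschitz near $\overline W$, and that (2), (3) and $|h|<1/2$ hold there. We may assume that $\operatorname{supp}a$ lies in a fixed compact subset of $W$. After cutting off $S$ away from $\overline W$, we may also assume that $S\in C_c^\infty(\mathbb R^{2n})$.

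Define $\delta$ by
$$\delta=\lambda^{-k/(2k+1)},\qquad\text{so that}\qquad\delta^{1+1/k}=(\lambda\delta)^{-1}.\tag{4}$$
Take $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Write $a=\sum_\mu b_\mu$, summing over $\mu=\delta,2\delta,4\delta,\dots$, where
$$b_\delta=a\,\chi(h/\delta),\qquad b_\mu=a\,\big(\chi(h/\mu)-\chi(2h/\mu)\big)\quad(\mu>\delta).$$
Only terms with $\mu\le1$ occur, and $|\partial^\alpha b_\mu|\lesssim\mu^{-|\alpha|}$. On $\operatorname{supp}b_\mu$ we have $|h|\le2\mu$, and also $|h|\ge\mu/2$ if $\mu>\delta$.

We shall prove, for all these $\mu$, that
$$\|T_\lambda[b_\mu]\|^2\lesssim\lambda^{-n}\mu^{-1}.\tag{5}$$
Summing a geometric series then gives $\|T_\lambda[a]\|\lesssim\lambda^{-n/2}\delta^{-1/2}=\lambda^{-n/2+\sigma_k}$.

Fix $\mu$, and write $b=b_\mu$ and $T=T_\lambda[b]$. Below, $\varepsilon>0$ is a small constant independent of $\lambda$ and $\mu$. It is fixed in Steps 2 and 3.

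### Step 1. The fold localizes $y$

The kernel of $T^*T$ is
$$L(y,z)=\int e^{i\lambda(S(x,z)-S(x,y))}\,b(x,z)\overline{b(x,y)}\,dx.$$
All $x$-derivatives of $S(x,z)-S(x,y)$ are $O(|y-z|)$. On the support of the integrand, $|h(x,y)-h(x,z)|\le4\mu$. So if $|y-z|\ge C_0\mu$ with $C_0$ large, (3) shows that the $x$-gradient has size $\approx|y-z|$. For such $y,z$, (1) with $N=n(2k+1)$ gives
$$|L(y,z)|\lesssim(\lambda\delta^2)^{-N}=\lambda^{-n}.$$

Tile $\mathbb R^n$ by cubes $Q$ of diameter $\varepsilon\mu$, and expand
$$\|Tf\|^2=\sum_{Q,Q'}\langle T1_Qf,\,T1_{Q'}f\rangle.$$
Since $L$ is supported in a fixed bounded set, the pairs at distance at least $C_0\mu$ contribute $O(\lambda^{-n}\|f\|^2)$ in total. Each cube belongs to only $O_\varepsilon(1)$ of the other pairs. By Cauchy–Schwarz,
$$\|T\|^2\lesssim_\varepsilon\sup_Q\|T1_Q\|^2+\lambda^{-n}.$$

Fix $Q$ and a point $y_Q\in Q$. Put $b_Q(x,y)=b(x,y)\,\chi\big(|y-y_Q|/(\varepsilon\mu)\big)$. Since $T1_Q=T_\lambda[b_Q]1_Q$, it suffices to prove the bound (5) for $T_\lambda[b_Q]$.

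### Step 2. Colour $x$

Let $D$ be the projection of $\operatorname{supp}b_Q$ to the $x$-space; we may assume it is nonempty. On that support, $|y-y_Q|\le2\varepsilon\mu$. Hence, for small $\varepsilon$, we have $D\times\{y_Q\}\subset W$ and
$$|h(x,y_Q)|>\mu/4\quad\text{for all }x\in D,\ \text{ unless }\mu=\delta.$$

Put $F(x)=S_y(x,y_Q)$. By (2), Lemma 3 applies to $F$ in the coordinates $(u,t)$ on the slice $y=y_Q$ of $W$, uniformly in $y_Q$. It splits $D$ into boundedly many colour classes $E$.

For points of $D$, alternative (b) can occur only when $\mu=\delta$. In that case it gives $\mu|x-w|\lesssim\delta^{1+1/k}=(\lambda\mu)^{-1}$, by (4). So in all cases
$$\boxed{\ \mu|x-w|\lesssim|F(x)-F(w)|+(\lambda\mu)^{-1}\qquad(x,w\in E)\ }\tag{6}$$
with a constant independent of $\varepsilon$. It now suffices to prove the bound (5) for $R=1_E\,T_\lambda[b_Q]$.

### Step 3. Schur's test

For $x,w\in E$, the kernel of $RR^*$ is
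$$K(x,w)=\int e^{i\lambda\phi(y)}\,b_Q(x,y)\overline{b_Q(w,y)}\,dy,\qquad\phi(y)=S(x,y)-S(w,y).$$
Put $\rho=|F(x)-F(w)|=|\nabla\phi(y_Q)|$. We claim that
$$|K(x,w)|\lesssim\mu^n(1+\lambda\mu\rho)^{-n-1}.\tag{7}$$

If $\lambda\mu\rho\le1$, this follows from the size of the support. Otherwise (6) gives $|x-w|\lesssim\rho/\mu$, so all derivatives of $\phi$ are $O(\rho/\mu)$, with constants independent of $\varepsilon$. In particular, $|\nabla\phi(y)-\nabla\phi(y_Q)|\lesssim\varepsilon\rho$ on the support of the integrand. Fix $\varepsilon$ so small that $\rho/2\le|\nabla\phi|\le2\rho$ there. Since $\mu\le1$, the hypotheses of (1) hold, and (7) follows.

Let $(u,t)$ and $(v,\tau)$ be the coordinates of $x$ and $w$. We have $|u-v|\le\rho$, and (6) gives $\lambda\mu^2|t-\tau|\lesssim1+\lambda\mu\rho$. Therefore
$$\int_E|K(x,w)|\,dw\lesssim\int_{\mathbb R^n}\frac{\mu^n\,dv\,d\tau}{\big(1+\lambda\mu|u-v|+\lambda\mu^2|t-\tau|\big)^{n+1}}\lesssim\frac{\mu^n}{(\lambda\mu)^{n-1}\,\lambda\mu^2}=\lambda^{-n}\mu^{-1}.$$
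Since $K$ is Hermitian, Schur's test gives $\|R\|^2=\|RR^*\|\lesssim\lambda^{-n}\mu^{-1}$. This proves (5).

The constants depend on $a$ only through a compact set containing its support and bounds on finitely many derivatives. This gives the stated uniformity. ∎

## 4. The lower bound in Theorem 1

We use an example of Knapp type. After transposing if necessary, suppose that $\pi_R$ has type exactly $k$ at $p=(x_0,y_0)$ and that $a(p)\ne0$. Put $F(x)=S_y(x,y_0)$. Use the coordinates $(u,t)$ on the slice $y=y_0$, and let $(u_0,t_0)$ correspond to $x_0$. Since $\partial_t^jG(p)=0$ for $1\le j\le k$,
$$|F(x)-F(x_0)|\lesssim|u-u_0|+|t-t_0|^{k+1}.$$

With $\delta$ as in (4), let
$$E=\{x:\ |u-u_0|\le(\lambda\delta)^{-1},\ |t-t_0|\le\delta^{1/k}\},\qquad B=\{y:\ |y-y_0|\le\varepsilon\delta\}.$$
On $E$ we have $|F(x)-F(x_0)|\lesssim(\lambda\delta)^{-1}$ and $|x-x_0|\lesssim\delta^{1/k}$. The norm of $1_ET_\lambda[a]1_B$ is unchanged if $S$ is replaced by
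$$\Psi(x,y)=S(x,y)-S(x_0,y)-S(x,y_0)+S(x_0,y_0).$$
Taylor's formula in $y$ and (4) give, on $E\times B$,
$$|\Psi|\lesssim|F(x)-F(x_0)|\,\varepsilon\delta+|x-x_0|(\varepsilon\delta)^2\lesssim\varepsilon/\lambda.$$
So for small fixed $\varepsilon$ and large $\lambda$, we have $|e^{i\lambda\Psi}a-a(p)|\le|a(p)|/2$ on $E\times B$. Testing against $1_B$ and $1_E$ yields
$$\|T_\lambda[a]\|^2\gtrsim|E||B|\approx(\lambda\delta)^{1-n}\delta^{1/k}\delta^n=\lambda^{-n}\delta^{-1}=\lambda^{-n+2\sigma_k}.\qquad∎$$

## 5. Proof of Theorem 2

A reduction of Fourier integral operators to oscillatory integral operators is given in [6]. We include a direct version.

The kernel $\mathcal K$ of $\mathcal F$ is a Lagrangian distribution of order $m$ associated with
$$\Lambda=\{(x,y;\xi,\eta):(x,\xi;y,-\eta)\in\mathcal C\}.$$
Write $z=(x,y)$ and $\zeta=(\xi,\eta)$. We use two basic facts [9, Lemma 25.1.2 and Proposition 25.1.3].

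- Lagrangian distributions of order $m$ are preserved by microlocal partitions of unity.
- Suppose that the Lagrangian has the form $\{(-\nabla S(\zeta),\zeta)\}\subset T^*\mathbb R^{2n}$, with $S$ real and homogeneous of degree one. Then a compactly supported Lagrangian distribution of order $m$ has Fourier transform $e^{iS}q$ for $|\zeta|>1$, where $q$ is a symbol of order $m-n/2$. Conversely, the inverse Fourier transform of such a function is Lagrangian of order $m$.

### Choice of coordinates

Fix a point of $\Lambda$, written $(0,\zeta_0)$ in product coordinates. Here $\zeta_0=(\xi_0,\eta_0)$, and both $\xi_0$ and $\eta_0$ are nonzero. Parametrize the tangent space to $\Lambda$ there by $(dz,d\zeta)=(Ae,Be)$, $e\in\mathbb R^{2n}$. Since this space is Lagrangian, $A^TB$ is symmetric. Hence
$$(B+iA)^*(B+iA)=A^TA+B^TB>0.$$
So the polynomial $c\mapsto\det(B+cA)$ is not identically zero. Choose a real $c$ where it does not vanish, and change coordinates separately on $X$ and $Y$ by
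$$x=\tilde x+\frac{c|\tilde x|^2}{2|\xi_0|^2}\,\xi_0,\qquad y=\tilde y+\frac{c|\tilde y|^2}{2|\eta_0|^2}\,\eta_0.$$
At the given point, $d\tilde\zeta=d\zeta+c\,dz$. Thus $\tilde\zeta$ is a local coordinate system on $\Lambda$.

Drop the tildes. Locally, $\Lambda$ is now a graph $z=z(\zeta)$ over an open cone $\Gamma\ni\zeta_0$ on which $|\xi|\approx|\eta|$. Since $\zeta\cdot dz=0$ on a conic Lagrangian, $z=-\nabla S$ with $S(\zeta)=-\zeta\cdot z(\zeta)$. The projections of $\mathcal C$ become
$$(\xi,\eta)\mapsto(-S_\xi,\xi),\qquad(\xi,\eta)\mapsto(-S_\eta,-\eta).$$
Up to linear isomorphisms of the targets, these are the projections associated with the phase $S(\xi,\eta)$. So $S$ satisfies $(H_k)$ on $\Gamma$.

### Continuity

By a microlocal partition of unity, and discarding a smooth kernel, we may assume that $\mathcal K$ is compactly supported with wave front set in such a piece of $\Lambda$. Then $\widehat{\mathcal K}$ and its derivatives decrease rapidly outside a closed subcone of $\Gamma$. Decomposing the symbol dyadically, we obtain, modulo a Schwartz function,
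$$\widehat{\mathcal K}(\zeta)=\sum_{\lambda=1,2,4,\dots}\lambda^{m-n/2}e^{iS(\zeta)}a_\lambda(\zeta/\lambda),\tag{8}$$
where the $a_\lambda$ form a bounded subset of $C_c^\infty(\Gamma)$. Also,
$$\widehat{\mathcal Ff}(\xi)=(2\pi)^{-n}\int\widehat{\mathcal K}(\xi,\eta)\,\hat f(-\eta)\,d\eta.$$

By homogeneity of $S$ and a dilation, the term indexed by $\lambda$ in (8) is the kernel of an operator of norm $\lambda^{m+n/2}\|T_\lambda[a_\lambda]\|$. By Theorem 1, this is $O(\lambda^{m+\sigma_k})$. The term is supported where $|\xi|\approx|\eta|\approx\lambda$, and these annuli have bounded overlap. Plancherel's theorem therefore gives
$$\|\mathcal Ff\|_{H^{s-m-\sigma_k}}\lesssim\|f\|_{H^s}.$$

### Optimality

Suppose that type exactly $k$ occurs at $(0,\zeta_0)$. Take a symbol $q$ that vanishes near $0$ and is supported in a thin cone around $\zeta_0$. For $|\zeta|\ge1$, let it be homogeneous of degree $m-n/2$ and nonzero on the ray through $\zeta_0$.

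By integration by parts, the inverse Fourier transform of $e^{iS}q$ agrees with a Schwartz function outside a small neighbourhood of $z=0$. Cutting it off gives the compactly supported kernel $\mathcal K$ of an operator $\mathcal F\in I^m(X,Y;\mathcal C)$, with $\widehat{\mathcal K}=e^{iS}q$ modulo a Schwartz function.

Suppose that $\mathcal F:H^s\to H^{s-m-\sigma}$ is bounded for some $s$ and $\sigma$. Multiply $\widehat{\mathcal K}$ by $\beta_1(\xi/\lambda)\beta_2(\eta/\lambda)$, where $\beta_1,\beta_2$ are bump functions with small supports around $\xi_0,\eta_0$. The same dilation gives, for large $\lambda$,
$$\lambda^{m+n/2}\|T_\lambda[a]\|\lesssim\lambda^{m+\sigma},$$
with a fixed amplitude $a$ satisfying $a(\zeta_0)\ne0$. The lower bound in Theorem 1 forces $\sigma\ge\sigma_k$.

### Examples

Let $P(t,\tau)=t^{k+1}\tau+t\tau^2$, so that $P_{t\tau}=(k+1)t^k+2\tau$. For every $n\ge1$, the phase $x'\cdot y'+P(x_n,y_n)$ satisfies $(H_k)$, with type exactly $k$ at the origin.

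For a homogeneous example with $n\ge2$, write $x=(x',t)$ and $y=(y',\tau)$. Use the phase
$$(x'-y')\cdot\theta+|\theta|P(t,\tau),\qquad\theta\in\mathbb R^{n-1}\setminus0.$$
Its canonical relation is given by
$$y'=x'+P\,\theta/|\theta|,\qquad\xi=(\theta,|\theta|P_t),\qquad\eta=(\theta,-|\theta|P_\tau).$$
In the coordinates $(x',\theta,t,\tau)$, the map $\pi_L$ has Jacobian $\pm|\theta|P_{t\tau}$ and kernel field $\partial_\tau$. So its only singularities are folds. In the coordinates $(y',\theta,t,\tau)$, the map $\pi_R$ has Jacobian $\pm|\theta|P_{t\tau}$ and kernel field $\partial_t$. So it has type at most $k$, and exactly $k$ at $t=\tau=0$. ∎
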